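\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\dvsr}{div}
\DeclareMathOperator{\divr}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pic}{Pic}

\begin{document}
\title[On Ulmer's rank formula]{On Ulmer's rank formula for Jacobians over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of Ulmer's formula for the Mordell-Weil rank of the Jacobian of $f(x)=tg(y)$ over $k(t^{1/d})$. The formula follows from one exact sequence of divisor classes and a count of orbits. The argument needs no smooth fibered model, no quotient singularities, and no intersection theory, and it does not appeal to the Shioda-Tate formula.
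\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field, and let $f$ and $g$ be rational functions on curves $\CC$ and $\DD$ over $k$. Berger \cite{Ber} studied the curve $X$ over $K=k(t)$ given by $f=tg$, and found that the surfaces attached to it over the fields $K_d=k(t^{1/d})$ are all dominated by products of curves. Ulmer \cite[Thm.~6.4]{U13} made this domination explicit and deduced a formula for the Mordell-Weil rank of the Jacobian $J_d$ of $X$ over $K_d$. When the covers $\CC_d:z^d=f$ and $\DD_d:w^d=g$ are irreducible, it reads
$$\rk MW(J_d)=\rk\Hom(J_{\CC_d},J_{\DD_d})^{\mu_d}-c_1(d)+c_2(d),$$
with explicit correction terms $c_1$ and $c_2$. Our purpose is to give a simpler proof of the general statement, Theorem~\ref{thm:main} below.

Ulmer's proof constructs a smooth fibered surface with generic fiber $X_{K_d}$. It blows up $\CC_d\times\DD_d$ repeatedly, divides by $\mu_d$, and resolves the resulting Hirzebruch-Jung singularities. The N\'eron-Severi rank and the components of the fibers are followed through each stage, and the Shioda-Tate formula \cite{Shi} is applied at the end. The rank formula is also discussed in \cite{U11} and \cite{U14}, and Pries and Ulmer \cite{PU} carry the construction over to Artin-Schreier towers. We know of no earlier proof by another route.

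Two observations make the surface unnecessary. First, the generic member $X'$ of the pencil $z=uw$ is itself a curve of Berger's type, and it is a Galois cover of $X_{K_d}$. So we may take invariants in the Mordell-Weil group of the Jacobian of $X'$ instead of forming a quotient surface. This reduces the theorem to the case $d=1$, with a finite group acting. Second, when $d=1$ each base point of the pencil accounts for exactly one closed point of $X$. The divisor classes of $X$ can therefore be read off from those of $\CC\times\DD$, with no blowing up.

The use of the covers and of the function $z/w$ is Ulmer's idea, and so is the interpretation of the terms of $c_2$ as numbers of orbits. The sequence in Proposition~\ref{prop:seq} is a version, allowing base points, of the restriction sequence behind \cite{Shi}. The valuations in Lemma~\ref{lemma:place} are the simplest of the dicritical divisors studied in \cite{AL}. We identify the $K/k$-trace by the divisibility argument used by Kahn \cite[Lemme~3]{Kahn}.

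Section~\ref{s:background} lists the standard facts that we assume. Section~\ref{s:Berger} describes the closed points of $X$, and Section~\ref{s:divisors} settles the case $d=1$. The covers appear in Section~\ref{s:covers}, and the formula is proved in Section~\ref{s:formula}. We close with a small example. No result of \cite{Ber} or \cite{U13} is used.

\section{Curves and Jacobians}\label{s:background}

\subsection{Definitions}
The field $k$ is algebraically closed, of any characteristic, and $K=k(t)$. The $K/k$-trace $(B,\tau)$ of an abelian variety $J$ over $K$ is the final object among pairs consisting of an abelian variety $A$ over $k$ and a homomorphism $A_K\to J$; see \cite{Con}. We put $MW(J)=J(K)/\tau B(k)$. By the universal property, $MW$ is an additive functor.

The rank of an abelian group $M$ is $\dim_\Q M\otimes\Q$. For modules over a finite group $G$, the number $\rk M^G=\dim(M\otimes\Q)^G$ is additive in exact sequences. For the permutation module on a finite $G$-set $I$ it is the number of orbits $|I/G|$.

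\subsection{Standard facts}\label{ss:facts}
Apart from basic properties of curves and Kummer theory, we need the following.
\begin{enumerate}
\item[(a)] If $X$ is a smooth, proper, geometrically integral curve over $K$ with a divisor of degree $1$, then $J_X(K)=\pic^0(X)$ \cite[8.1, Prop.~4]{BLR}.
\item[(b)] For smooth, proper, irreducible curves $\CC$ and $\DD$ over $k$, the action of correspondences gives an exact sequence
$$0\to\pic(\CC)\oplus\pic(\DD)\to\pic(\CC\times\DD)\to\Hom(J_\CC,J_\DD)\to0,$$
compatible with automorphisms of $\CC$ and $\DD$ \cite[Cor.~6.3]{Mil}. The last term is the group of homomorphisms of abelian varieties over $k$, and it is finitely generated \cite[\S19]{Mum}.
\item[(c)] If $A$ is an abelian variety over an algebraically closed field $F$, then $A(F)$ is divisible and $A$ acquires no new torsion points over extensions of $F$. If $\dim A>0$, there are infinitely many torsion points \cite[\S6]{Mum}.
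\item[(d)] If a morphism from a $k$-variety to $\P^1_k$ has geometrically integral generic fiber, then all but finitely many of its fibers are integral \cite[9.7.7]{EGA}.
\end{enumerate}

\section{Berger's construction}\label{s:Berger}

\subsection{Data}\label{ss:data}
Let $\CC$ and $\DD$ be smooth, proper, irreducible curves over $k$, carrying non-constant separable functions $f$ and $g$. We denote the zeroes of $f$ by $P_i$ and its poles by $P'_{i'}$, with multiplicities $a_i$ and $a'_{i'}$. Likewise $g$ has zeroes $Q_j$ and poles $Q'_{j'}$, with multiplicities $b_j$ and $b'_{j'}$. As in \cite{U13}, we assume:
\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{the gcd of all the $a_i$, $a'_{i'}$, $b_j$, $b'_{j'}$ is $1$, and}\\
\text{no $\gcd(a_i,b_j)$ or $\gcd(a'_{i'},b'_{j'})$ is divisible by $\operatorname{char}k$.}
\end{gathered}
\end{equation}

\subsection{The pencil}\label{ss:pencil}
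Put $\SS=\CC\times\DD$ and $t=f/g\in k(\SS)$. Let $\Sigma$ be the set of base points $(P_i,Q_j)$ and $(P'_{i'},Q'_{j'})$, so that $t$ is a morphism $\SS\setminus\Sigma\to\P^1_k$. For $v\in\P^1(k)$, let $F_v$ be the divisor on $\SS$ extending the fiber over $v$, and let $I_v$ be its set of irreducible components. Thus $I_0\sqcup I_\infty$ consists of the curves $\{P\}\times\DD$ and $\CC\times\{Q\}$, where $P$ is a zero or pole of $f$ and $Q$ is a zero or pole of $g$.

Let $X$ be the regular proper curve over $K$ with function field $k(\SS)$. It is the regular proper model of $\{f-tg=0\}\subset\SS_K$. Its closed points are the discrete valuations of $k(\SS)$ trivial on $K$, and there is a dominant morphism $\iota:X\to\SS$ taking each valuation to its center. The open subset $X^o=\iota^{-1}(\SS\setminus\Sigma)$ is the generic fiber of $t$. Its closed points correspond to the irreducible curves on $\SS$ that belong to no $I_v$. The next lemma describes the remaining points of $X$.

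\begin{lemma}\label{lemma:place}
Let $s=(P,Q)\in\Sigma$, and let $a$ and $b$ be the multiplicities of $P$ and $Q$. There is exactly one point of $X$ over $s$. Its residue field is separable of degree $c=\gcd(a,b)$ over $K$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be local parameters at $P$ and $Q$. Replacing $t$ by $1/t$ if necessary, we have $t=\epsilon\xi^c$, where $\epsilon$ is a unit at $s$ and $\xi=x^{a/c}/y^{b/c}$. Give $x$ weight $b/c$ and $y$ weight $a/c$. Two monomials have the same weight exactly when their ratio is a power of $\xi$.

For non-zero $h\in\O_{\SS,s}\subset k[[x,y]]$, let $\nu_s(h)$ be the least weight of a monomial occurring in $h$. This defines a discrete valuation of $k(\SS)$ centered at $s$, whose residue field is the rational function field $k(\bar\xi)$. The residue of $t$ is $\epsilon(s)\bar\xi^c$. Hence $\nu_s$ is trivial on $K$, and its residue field has degree $c$ over $K$. The extension is separable by \eqref{eq:hyp}.

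Now let $\nu$ be any point of $X$ over $s$. From $\nu(t)=0$ we get $a\nu(x)=b\nu(y)$, so after scaling $\nu$ agrees with $\nu_s$ on monomials. The residue of $\xi$ at $\nu$ is transcendental over $k$, because that of $t$ is. So monomials of equal weight cannot cancel, and $\nu=\nu_s$ on $k[x,y]$. For every $N$, each element of $\O_{\SS,s}$ is congruent to a polynomial modulo $\mathfrak m_s^N$, and both valuations are at least $N$ on $\mathfrak m_s^N$. Therefore $\nu=\nu_s$.
\end{proof}

From now on we identify $\Sigma$ with $X\setminus X^o$.

\begin{prop}\label{prop:smooth}
The curve $X$ is smooth and geometrically integral over $K$, and it has a divisor of degree $1$.
\end{prop}

\begin{proof}
Away from $F_0\cup F_\infty$, the form $dt/t=df/f-dg/g$ vanishes only where $df$ and $dg$ both vanish. This is a finite subset of $\SS(k)$, so $X^o$ is smooth. The points of $\Sigma$ are regular points of $X$ with separable residue fields, so they are smooth too \cite[\S4.3]{Liu}. By \eqref{eq:hyp} their degrees have gcd $1$, which gives a divisor of degree $1$. The field $H^0(X,\O_X)$ embeds in each of their residue fields, so it equals $K$. Thus the smooth curve $X$ is geometrically connected.
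\end{proof}

\section{Divisor classes}\label{s:divisors}

\subsection{Components of the pencil}
Let $V$ be the quotient of $\bigoplus_v\Z^{I_v}\subset\divr(\SS)$ by the subgroup generated by the differences $F_v-F_\infty$. The common class of the $F_v$ gives an exact sequence
\begin{equation}\label{eq:V}
0\to\Z\to V\to\bigoplus_{v\in\P^1(k)}\Z^{I_v}/\Z F_v\to0.
\end{equation}
By Proposition~\ref{prop:smooth} and \ref{ss:facts}(d), almost all of the summands are zero. In particular, $V$ is finitely generated.

\begin{prop}\label{prop:seq}
There is a canonical exact sequence
$$0\to V\to\pic(\SS)\oplus\Z^\Sigma\to\pic(X)\to0,$$
with maps $E\mapsto(E,-\iota^*E)$ and $(E,\beta)\mapsto\iota^*E+\beta$.
\end{prop}

\begin{proof}
Consider the second map on divisors, $\rho:\divr(\SS)\oplus\Z^\Sigma\to\divr(X)$. The restriction of $\iota^*E$ to $X^o$ is obtained from $E$ by deleting the components that belong to some $I_v$. So $\rho$ is surjective, and its kernel consists of the pairs $(E,-\iota^*E)$ with $E\in\bigoplus_v\Z^{I_v}$.

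Since $\SS$ and $X$ have the same function field, $\rho$ maps the pairs $(\dvsr h,0)$ onto the principal divisors of $X$. Such a pair lies in the kernel exactly when $h\in K^\times$. The divisors of these functions are generated by the $\dvsr(t-v)=F_v-F_\infty$. The snake lemma gives the result.
\end{proof}

We can now prove the case $d=1$ of the rank formula, in an equivariant form.

\begin{prop}\label{prop:rank}
Let a finite group $G$ act on the $k$-curves $\CC$ and $\DD$, and suppose that the diagonal action on $\SS$ fixes $t$. Then $G$ acts on $X$ over $K$, and
$$\rk MW(J_X)^G=\rk\Hom(J_\CC,J_\DD)^G+|\Sigma/G|-\sum_{v\in\P^1(k)}\bigl(|I_v/G|-1\bigr).$$
\end{prop}

\begin{proof}
Put $A=J_\CC\times J_\DD$. By \ref{ss:facts}(b), $A(k)$ is a subgroup of $\pic(\SS)$. The quotient $NS(\SS)$ is an extension of $\Hom(J_\CC,J_\DD)$ by the trivial $G$-module $\Z^2$, so it is finitely generated. Pull-back along the projections $X\to\CC_K$ and $X\to\DD_K$ is a homomorphism $\phi:A_K\to J_X$. Under the identification \ref{ss:facts}(a), it agrees with $\iota^*$ on $A(k)$. Dividing the sequence of Proposition~\ref{prop:seq} by $A(k)$, we obtain an exact sequence of finitely generated $G$-modules
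\begin{equation}\label{eq:four}
0\to V\cap A(k)\to V\to NS(\SS)\oplus\Z^\Sigma\to\pic(X)/\phi A(k)\to0.
\end{equation}

The first term is finite. Indeed, it equals $A(k)\cap\ker\phi$, so by \ref{ss:facts}(c) it contains every torsion point of $(\ker\phi)(\Kbar)$. A finitely generated abelian group has finite torsion. Hence $(\ker\phi)_{\Kbar}$ contains no abelian variety of positive dimension, and $\ker\phi$ is finite.

The last term is an extension of $\Z$ by $MW(J_X)$, via the degree. Indeed, $\phi A(k)\subset\tau B(k)$ by the definition of the trace $(B,\tau)$ of $J_X$. The quotient $\tau B(k)/\phi A(k)$ is a divisible subgroup of a finitely generated abelian group, so it is zero.

Taking ranks of invariants in \eqref{eq:four} and \eqref{eq:V} now gives
$$\rk MW(J_X)^G+1=\rk\Hom(J_\CC,J_\DD)^G+2+|\Sigma/G|-1-\sum_v\bigl(|I_v/G|-1\bigr),$$
as required.
\end{proof}

\section{Kummer covers}\label{s:covers}

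\subsection{The covers}\label{ss:covers}
Fix a positive integer $d$ not divisible by $\operatorname{char}k$. Let $e_f$ be the largest divisor of $d$ for which $f$ is an $e_f$-th power in $k(\CC)$, and define $e_g$ in the same way. Since $e_f$ divides all multiplicities of $f$ and $e_g$ divides all those of $g$, hypothesis \eqref{eq:hyp} gives $\gcd(e_f,e_g)=1$. Choose roots $f^{1/e_f}$ and $g^{1/e_g}$, and let $\CC'$ and $\DD'$ be the smooth proper curves
$$\CC':z^{d/e_f}=f^{1/e_f},\qquad\DD':w^{d/e_g}=g^{1/e_g}.$$
(In \cite{U13} these objects are written $e_{d,f}$, $e_{d,g}$, $\CC'_{d/e_{d,f}}$, and $\DD'_{d/e_{d,g}}$.)

By Kummer theory and the maximality of $e_f$, the curve $\CC'$ is irreducible and Galois over $\CC$ with group $\mu_{d/e_f}$. If $f$ has order $\pm a$ at $P$, then a point over $P$ has stabilizer $\mu_{d/\gcd(a,d)}$, and $z$ has order $\pm a/\gcd(a,d)$ there. Also $z$ is separable, because $z^d=f$ has non-zero differential on $\CC'$. The same statements hold for $\DD'$ and $w$.

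Each multiplicity has been replaced by one of its divisors, so the data $\CC'$, $\DD'$, $z$, $w$ again satisfy \eqref{eq:hyp}. We write $\SS'$, $\Sigma'$, $I'_v$, and $X'$ for the objects attached to these data in \ref{ss:pencil}. The parameter of the new pencil is $u=z/w$. Since $u^d=t$, the curve $X'$ is defined over $k(u)=K_d$.

\subsection{The group $G$}\label{ss:G}
The cover $\SS'\to\SS$ is Galois with group $\Gamma=\mu_{d/e_f}\times\mu_{d/e_g}$, which acts on $u$ by the character $\chi(\alpha,\beta)=\alpha/\beta$. Because $\gcd(e_f,e_g)=1$, the image of $\chi$ is $\mu_d$, and its kernel is the diagonal subgroup
$$G=\mu_{d/e_fe_g}.$$
The fixed field of $G$ is therefore $k(\SS)(u)=k(\SS)\otimes_KK_d$, the function field of $X_{K_d}$. In other words, we have a Galois cover $q:X'\to X_{K_d}$ with group $G$. On Jacobians, $q_*q^*=|G|$ and $q^*q_*=\sum_{\sigma\in G}\sigma$. Let $J_d$ be the Jacobian of $X_{K_d}$. Applying the additive functor $MW(-)\otimes\Q$ over $K_d$, we find
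\begin{equation}\label{eq:descent}
\rk MW(J_d)=\rk MW(J_{X'})^G.
\end{equation}

\begin{lemma}\label{lemma:orbits}
Let $P$ be a zero or pole of $f$ of multiplicity $a$, and let $Q$ be a zero or pole of $g$ of multiplicity $b$. For a subvariety $Z\subset\SS$, the number of $G$-orbits on the irreducible components of its inverse image in $\SS'$ is
$$\begin{cases}
\gcd(a,b,d)&\text{if $Z=\{(P,Q)\}$,}\\
\gcd(a,e_g)&\text{if $Z=\{P\}\times\DD$,}\\
\gcd(b,e_f)&\text{if $Z=\CC\times\{Q\}$,}\\
d&\text{if $Z\in I_v$ with $v\ne0,\infty$.}
\end{cases}$$
\end{lemma}

\begin{proof}
The abelian group $\Gamma$ permutes the components transitively. If $H$ is the stabilizer of one of them, the number of $G$-orbits is $[\Gamma:GH]=[\mu_d:\chi(H)]$. In the first three cases $H=\mu_{d/m}\times\mu_{d/n}$, where $(m,n)$ is respectively
$$(\gcd(a,d),\gcd(b,d)),\qquad(\gcd(a,d),e_g),\qquad(e_f,\gcd(b,d)).$$
The index of $\chi(H)=\mu_{d/m}\mu_{d/n}$ is $\gcd(m,n)$, which is the stated value. In the last case $u$ takes a constant value in $k^\times$ on each component. The stabilizer preserves this value, so $\chi(H)=1$.
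\end{proof}

\section{The rank formula}\label{s:formula}

\subsection{Numerical invariants}
Define
$$c_1(d)=d\sum_{v\ne0,\infty}\bigl(|I_v|-1\bigr)$$
and
\begin{align*}
c_2(d)={}&\sum_{i,j}\gcd(a_i,b_j,d)-\sum_i\gcd(a_i,e_g)-\sum_j\gcd(b_j,e_f)+1\\
&+\sum_{i',j'}\gcd(a'_{i'},b'_{j'},d)-\sum_{i'}\gcd(a'_{i'},e_g)-\sum_{j'}\gcd(b'_{j'},e_f)+1.
\end{align*}

These are the invariants of \cite[6.3]{U13}. There the components in $c_1$ are counted after successively blowing up the points of indeterminacy of $t$, but this does not change the count. At each such point $t^{\pm1}$ has the form $\epsilon x^a/y^b$ with $\epsilon$ a unit. The exceptional curve lies over $0$ or $\infty$ if $a\ne b$, and it dominates $\P^1$ if $a=b$. So the fibers over $v\ne0,\infty$ gain no components.

\begin{thm}\label{thm:main}
\textup{(Ulmer)} Let $k$ be algebraically closed, and let $\CC$, $\DD$, $f$, $g$ be as in \textup{\ref{ss:data}}, satisfying \eqref{eq:hyp}. Let $X$ be the smooth proper model of $f-tg=0$ over $k(t)$. For every $d\ge1$ not divisible by $\operatorname{char}k$, the Jacobian $J_d$ of $X$ over $k(t^{1/d})$ satisfies
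$$\rk MW(J_d)=\rk\Hom(J_{\CC'},J_{\DD'})^{\mu_{d/e_fe_g}}-c_1(d)+c_2(d).$$
Here $\CC'$ and $\DD'$ are the covers of \textup{\ref{ss:covers}}, and the superscript selects the homomorphisms commuting with $\mu_{d/e_fe_g}$.
\end{thm}

\begin{proof}
By \eqref{eq:descent} and Proposition~\ref{prop:rank}, applied to $X'$ and $G=\mu_{d/e_fe_g}$,
$$\rk MW(J_d)=\rk\Hom(J_{\CC'},J_{\DD'})^G+|\Sigma'/G|-\sum_{\omega\in\P^1(k)}\bigl(|I'_\omega/G|-1\bigr).$$
The set $\Sigma'$ is the inverse image of $\Sigma$, and $\bigsqcup_{\omega^d=v}I'_\omega$ is the set of curves lying over the members of $I_v$. The first three cases of Lemma~\ref{lemma:orbits} therefore give
$$|\Sigma'/G|-\bigl(|I'_0/G|-1\bigr)-\bigl(|I'_\infty/G|-1\bigr)=c_2(d).$$
For $v\ne0,\infty$, the last case gives
$$\sum_{\omega^d=v}\bigl(|I'_\omega/G|-1\bigr)=d|I_v|-d.$$
The sum of these numbers over $v$ is $c_1(d)$, and the theorem follows.
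\end{proof}

\section{An example}
Proposition~\ref{prop:seq} holds integrally, so for $d=1$ it also detects torsion. Take $\CC=\DD=\P^1$, $f=x(x-1)$, and $g=y^2/(1-y)$, as in \cite[\S7]{U13}. For $v\ne0,\infty$ the polynomial $x^2-x-vg$ is irreducible over $k(y)$, since $g$ has a simple pole. Hence $F_v$ is integral, and $V$ is generated by the six curves $x=0,1,\infty$ and $y=0,1,\infty$.

The base points
$$s_1=(0,0),\quad s_2=(1,0),\quad s_3=(\infty,1),\quad s_4=(\infty,\infty)$$
are $K$-rational points of $X$. The group $\pic(X)$ is generated by them and by the classes $h_1$, $h_2$ of the two rulings of $\SS$. With the weights of Lemma~\ref{lemma:place}, the six curves give the relations
$$h_1=2s_1=2s_2=s_3+s_4,\qquad h_2=s_1+s_2=2s_3=2s_4.$$
Thus $J_X(K)\cong\pic(X)/\Z s_1$ is cyclic of order $4$, generated by $s_3-s_1$, in every characteristic. This agrees with the torsion subgroup found in \cite[\S8]{U13}.

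\end{document}
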